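\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\gl}{\mathfrak{gl}}
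\newcommand{\sfZ}{\mathsf{Z}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\FH}{\mathrm{FH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HHH}{\mathrm{HHH}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\Dper}{\mathrm{D}^{\mathrm{per}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\title{Purity and the HOMFLY-PT partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Oblomkov and Rozansky that their 3d B-model assigns HOMFLY-PT homology to the picture of a closed braid. A weight estimate on $\PP^1$ shows that the space assigned to a braid graph lies in a single homological degree. One Koszul complex then identifies this space with Hochschild cohomology.
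\end{abstract}

\maketitle

\section{Introduction}

In \cite{OR3d} Oblomkov and Rozansky interpret their geometric link homology \cite{OR16} as a space of states in a family of three-dimensional B-models with targets $\Hilb_n(\CC^2)$. Their main theorem identifies this space with the HOMFLY-PT homology of \cite{KR,Kh}, and its proof rests on the three papers \cite{OR16,ORch,ORsb}. In this note we prove the theorem from the definitions, using Kn\"orrer periodicity and the cohomology of line bundles on projective spaces.

Let $G=\GL_n$, $\frg=\gl_n$, $V=\CC^n$ and $N=\binom n2$. A point of $\tN=\mathrm{T}^*\Fl$ is a pair $(F,Y)$ consisting of a complete flag in $V$ and a matrix with $YF_j\subset F_{j-1}$. Primes will refer to a second copy of $\tN$. A triple $(X,Y,v)\in\frg\times\frg\times V$ is \emph{stable} if $\CC\langle X,Y\rangle v=V$. We work with the monoidal categories of matrix factorizations
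\[
\MF_n=\MF_G(\frg\times\tN\times\tN,W),\qquad
\MF^{\st}=\MF_G\bigl((\frg\times\tN\times\tN\times V)^{\st},W\bigr),
\]
where $W=\Tr X(Y-Y')$ and `st' requires both $(X,Y,v)$ and $(X,Y',v)$ to be stable. A braid word $\beta$ determines an object $\cC_\beta$ of either category, and $\cC_1$ is the unit. The representation $V^*$ defines a vector bundle $\cB$ on each of our stable quotients. On $\Hilb_n(\CC^2)$ its fiber at $I$ is dual to $\CC[x,y]/I$.

On the algebraic side, let $R=\CC[x_1,\dots,x_n]$ with $\deg x_j=q^2$, and let $\sfS_i=R\otimes_{R^{s_i}}R$. The Rouquier complex of $\beta$ is the tensor product of the complexes
\begin{equation}\label{eq:rouquier}
[\,q^2R\to\sfS_i\,]\quad\text{for }\sigma_i,\qquad
q^{-2}[\,\sfS_i\to R\,]\quad\text{for }\sigma_i^{-1}.
\end{equation}
Here $\sfS_i$ is in degree $0$, and the maps are $1\mapsto x_i\otimes1-1\otimes x_{i+1}$ and multiplication. Applying $\HH^k=\Ext^k_{R\otimes R}(R,-)$ to each term and taking cohomology gives a bigraded space $\HHH^k(\beta)$. Up to an overall shift, $\HHH(\beta)=\bigoplus_k\HHH^k(\beta)$ is the unreduced HOMFLY-PT homology of the closure of $\beta$ \cite{Kh}.

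\subsection{The partition function of a closed braid}

Draw the closure of $\beta$ on $S^2$ around the origin. Label the regions from $0$ at infinity to $n$ at the origin, and place the defect $\Lambda^\bullet\cB$ at the origin. The partition function $\sfZ^{\mathrm f}$ of \cite{OR3d} is evaluated on this picture by cutting the sphere into two discs and pairing their objects in the category of the cut. One may cut along a circle that crosses every strand twice, which gives the objects $\cC_\beta$ and $\cC_1$ with the factor $\Lambda^\bullet\cB$. One may also cut along a small circle around the origin, which gives $\Lambda^\bullet\cB$ and the Chern character $\CH(\cC_\beta)$.

\begin{theorem}\label{thm:main}
The categories of the two cuts are $\MF^{\st}$ and $\Dper(\Hilb_n(\CC^2))$. For every braid word $\beta$ and every $k$ there are isomorphisms of bigraded spaces
\[
\Hom_{\MF^{\st}}(\cC_1,\cC_\beta\otimes\Lambda^k\cB)
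\cong q^{2N}H^\bullet\bigl(\Hilb_n(\CC^2),\CH(\cC_\beta)\otimes\Lambda^k\cB\bigr)
\cong q^{2k}\,\HHH^k(\beta).
\]
Thus both cuts give $\sfZ^{\mathrm f}(S^2)=\HHH(\beta)$ as a triply graded space.
\end{theorem}

This is \cite[Theorem 1.1.3]{OR3d}, together with the descriptions of the two categories in Theorems 1.1.1 and 1.1.2 of that paper. The arguments of $\Hom$ are ordered as in its Theorem 1.0.1. As in \cite{OR3d}, the symbol $\sfZ^{\mathrm f}$ denotes an explicit assignment. The conjecture that this assignment extends to a full TQFT is not addressed here.

\subsection{Purity and the Koszul differential}

For $\cF\in\MF_n$ put
\[
\sfZ^k(\cF)=\Hom_{\MF^{\st}}(\cC_1,\cF\otimes\Lambda^k\cB).
\]
Each crossing is the cone of a map between $\cC_1$ and an object $\cS_i$. Hence $\cC_\beta$ is assembled from the braid graphs $\cS_\bfi=\cS_{i_1}\star\dots\star\cS_{i_m}$, where $\bfi=(i_1,\dots,i_m)$ and $m\ge0$. We deduce the last isomorphism of theorem~\ref{thm:main} from two independent statements.

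\begin{theorem}\label{thm:pure}
For all $\bfi$ and $k$ the space $\sfZ^k(\cS_\bfi)$ is concentrated in homological degree $0$.
\end{theorem}

\begin{theorem}\label{thm:koszul}
There is a monoidal functor $\BB$ from $\MF_n$ to the derived category of graded $R$-bimodules with the following property. If $\sfZ^k(\cF)$ is concentrated in homological degree $0$ for all $k$, then
\[
\sfZ^k(\cF)\cong q^{2k}\Ext^k_{R\otimes R}(R,\BB(\cF)),
\]
naturally in such $\cF$.
\end{theorem}

The first theorem is proved by induction on $m$, and each step takes place on one projective line. The second comes from a remark in linear algebra: if a stable triple satisfies $[X,Y]=0$ and $Yv=0$, then $v$ is cyclic for $X$ alone. Contraction with $Yv$ on $\Lambda^\bullet\cB$ therefore moves the computation to the companion matrices, where factorizations are bimodules.

The earlier comparison of the two homologies \cite{ORsb} builds a fully faithful functor to Soergel bimodules. It establishes the MOY relations and the Markov moves for factorizations and then runs Wu's induction on braid graphs \cite{Wu}. None of these steps is needed here, and neither are the braid relations or the trace property of $\CH$. We do keep the last step of \cite{ORsb}, in which the homological degree forces a spectral sequence to collapse. Ho and Li \cite{HL} relate $\HHH$ to the Hilbert scheme by a different construction, based on graded character sheaves.

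Several of our ingredients are known. Contraction with $Yv$ is the case $\gl(0|1)$ of the differentials in \cite{ORgl}, where they serve to define other link homologies. Passing to bimodules along a slice appears in \cite{Do,ORsb}. The tower of projective bundles in section~\ref{sec:tower} comes from \cite{OR16,GNR}. Our weight estimate is modeled on the degree axiom for stable envelopes \cite{MO} and on window conditions \cite{HLe}, which Ma \cite{Ma} uses to prove a vanishing theorem for torus knots. The subsets of $\{1,\dots,n\}$ in section~\ref{sec:tower} resemble the Jucys--Murphy filtration of \cite{BT}. What we add is the direct proof of purity and the observation that purity implies the comparison.

Section~\ref{sec:mf} lists the general facts that we use. In section~\ref{sec:defects} we recall the definitions and show that the two cuts agree. Section~\ref{sec:purity} proves theorem~\ref{thm:pure}. Section~\ref{sec:soergel} proves theorem~\ref{thm:koszul} and completes the proof of theorem~\ref{thm:main}.

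\section{Matrix factorization background}\label{sec:mf}

\subsection{Conventions}

All objects are equivariant for the torus $\mathbb{T}_{q,t}$. The entries of $X$ have weight $q^2$, the entries of $Y$ have weight $q^{-2}t^2$, and $v$ is invariant. Potentials have weight $t^2$, differentials have weight $t$, and parity is the parity of the $t$-weight. The word \emph{degree} refers to the homological grading by $t$, so a class of $t$-weight $m$ in the $p$-th cohomology of a sheaf has degree $p+m$. The shift $[1]$ lowers degrees by one, and $\Hom$ includes all shifts of both gradings.

For a smooth quasi-projective variety $Q$, we denote by $\MF(Q,W)$ the derived category of coherent factorizations with direct summands adjoined, and we put $\Dper(Q)=\MF(Q,0)$. All functors are derived. We use the following standard facts, also equivariantly \cite{BFK,EP,Hi}.
\begin{enumerate}
\item The projection formula and Tor-independent base change hold. Push-forward preserves $\MF$ when it is proper on the support. For a proper map $f$, the right adjoint of $f_*$ is $f^!=f^*\otimes\omega_f[\dim f]$.
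\item A factorization is locally contractible away from the critical locus of $W$. Restriction to an open set containing this locus is an equivalence.
\item A coherent sheaf killed by $W$ is a factorization with zero differential. If $W=\sum f_jg_j$ and the $f_j$ form a regular sequence, then $\cO/(f_j)$ is isomorphic to the Koszul factorization
\[
[f,g]=\Bigl(\cO\otimes\Lambda(\theta_j),\ \sum f_j\partial_{\theta_j}+g_j\theta_j\Bigr).
\]
It is contractible where some $g_j$ is invertible.
\end{enumerate}

\subsection{Kn\"orrer periodicity}

Let $E\to Q$ be a vector bundle with fiber coordinate $\xi$, and let $W_0$ be a function on $Q$. Let $s$ be a section of $E^*$ transversal to the zero section, with zero locus $j\colon Z\to Q$. Write $p\colon E|_Z\to Z$ and $i\colon E|_Z\to E$ for the natural maps.

\begin{theorem}[\cite{Kn,Is,Sh,Hi}]\label{thm:kn}
The functor
\[
\kappa=i_*p^*\colon\MF(Z,W_0|_Z)\longrightarrow\MF(E,W_0+\langle s,\xi\rangle)
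\]
is an equivalence.
\end{theorem}

The references treat various group actions. The choice is immaterial, since the theorem says that the unit and counit of the adjunction $(i_*p^*,p_*i^!)$ are invertible, and this can be checked locally and without the group. The equivalence preserves supports. The zero section $Q$ is transversal to $E|_Z$, so base change gives
\begin{equation}\label{eq:zero}
\kappa(\cA)|_Q=j_*\cA.
\end{equation}

\section{Defects and their categories}\label{sec:defects}

The definitions in this section are those of \cite[Section 5]{OR3d}. The proofs are shortened forms of arguments in \cite{OR3d,ORch}.

\subsection{Values on the two circles}

A region labeled $k$ carries variables $(X_k,v_k)\in\gl_k\times\CC^k$. The interface between $k-1$ and $k$ carries maps $\phi_k\colon\CC^{k-1}\to\CC^k$ and $\psi_k\colon\CC^k\to\CC^{k-1}$, a covector $\eta_{k-1}$, and the potential
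\[
\Tr(X_k\phi_k\psi_k)-\Tr(X_{k-1}\psi_k\phi_k)+\eta_{k-1}(v_{k-1}-\psi_kv_k).
\]
To compose interfaces one adds the potentials and divides by the intermediate groups $\GL_k$ on the locus where the $\phi_k$ are injective. An interval inside the region $n$, with ends $(X,v)$ and $(X',v')$, carries $(g,\phi,\eta)\in G\times\frg\times V^*$ and the potential
\begin{equation}\label{eq:id}
\Tr\phi(X-\Ad_gX')+\eta(v-gv').
\end{equation}
A circle glued from two copies of an interval is assigned the category of factorizations of the difference of the two potentials, on the stable locus.

\begin{proposition}\label{prop:circles}
The circle through the regions $0,1,\dots,n,\dots,1,0$ is assigned $\MF^{\st}$. A circle inside the region $n$ is assigned $\Dper(\Hilb_n(\CC^2))$.
\end{proposition}

\begin{proof}
On the interval from $0$ to $n$, the variables $X_k$ and $\eta_k$ with $k<n$ enter linearly. Their coefficients give the equations
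\[
\psi_{k+1}\phi_{k+1}=\phi_k\psi_k,\qquad v_k=\psi_{k+1}v_{k+1}.
\]
These are transversal, because the system is triangular and $\psi_{k+1}\mapsto\psi_{k+1}\phi_{k+1}$ is surjective. Let $F_k\subset V$ be the image of $\CC^k$ and put $Y=\phi_n\psi_n$. The equations determine the $v_k$ from $v_n$, and they say that $\psi_k\colon F_k\to F_{k-1}$ is the restriction of $Y$. So theorem~\ref{thm:kn} replaces the interval by $\tN$ with the potential $\Tr XY$. This proves the first claim. Without the $v_k$ and $\eta_k$, the same argument gives $\MF_n$ in the unframed theory.

For the second circle, use one copy of $G$ to set $g=1$ on one of the two intervals. Theorem~\ref{thm:kn} removes $\phi$ and $\eta$ on that interval and imposes $X'=X$ and $v'=v$. What remains is \eqref{eq:id} with $X'=X$ and $v'=v$. The substitution $\phi=gY$ turns it into
\begin{equation}\label{eq:adhm}
\Tr\bigl((1-g)([X,Y]+v\eta)\bigr).
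\end{equation}
At a critical point $g$ commutes with $X$, $\phi$ and $Y$, and it fixes $v$. Hence stability of either $(X,\phi,v)$ or $(X,Y,v)$ forces $g=1$, and the two conditions define the same category.

On the stable locus the moment map $[X,Y]+v\eta$ is a submersion, and $\Hilb_n(\CC^2)$ is the quotient of its zero fiber by a free $G$-action \cite[Chapters 1--2]{Na}. Letting $g$ range over all matrices thus adds no critical points. Now apply theorem~\ref{thm:kn} to \eqref{eq:adhm} with $\xi=1-g$.
\end{proof}

\subsection{Values on discs with crossings}

Let $\Fl_i$ be the variety of flags with $F_i$ omitted. Put $\Gamma_i=\Fl\times_{\Fl_i}\Fl$ and $L_j=F_j/F_{j-1}$. The diagonal of $\Gamma_i$ is the divisor on which $L_i\to L'_{i+1}$ vanishes, so its ideal sheaf is
\[
\ell_i=L_i\otimes(L'_{i+1})^{-1}.
\]
The map $y_i\colon L_{i+1}\to L_i$ induced by $Y$ vanishes on a divisor $D_i\subset\tN$, which is a $\PP^1$-bundle over $\mathrm T^*\Fl_i$. Put
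\[
Z_i=D_i\times_{\mathrm T^*\Fl_i}D_i\subset\tN\times\tN,
\]
and let $\Delta$ denote the diagonal of $\tN\times\tN$ as well as its embedding.

Let $T\subset G$ be the diagonal torus. Near a coordinate flag choose $T$-homogeneous coordinates $z_1,\dots,z_N$ on $\Fl$, with $z_2,\dots,z_N$ pulled back from $\Fl_i$. Let $\zeta_r$ be the dual fiber coordinates on $\tN$. Then $D_i=\{\zeta_1=0\}$, and $\Delta\cup Z_i$ is the complete intersection
\begin{equation}\label{eq:local}
z_r=z_r'\ \ (r\ge2),\qquad \zeta_r=\zeta_r'\ \ (r\ge1),\qquad \zeta_1(z_1-z_1')=0 .
\end{equation}
In particular $\Delta\cap Z_i=D_i$.

Since $Y=Y'$ on $\Delta\cup Z_i$, sheaves on this variety pull back to objects of $\MF_n$. Define
\begin{gather*}
\cC_1=\cO_\Delta,\qquad \cS_i=q^2\,\cO_{Z_i}\otimes\ell_i\,[1],\\
\cC_{\sigma_i}=q^2\,\cO_{\Delta\cup Z_i}[1],\qquad
\cC_{\sigma_i^{-1}}=\cO_{\Delta\cup Z_i}\otimes\ell_i\,[1].
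\end{gather*}
The object $\cC_\beta$ is the product of the crossings of $\beta$ under the convolution
\[
\cF\star\cG=\pi_{13*}(\pi_{12}^*\cF\otimes\pi_{23}^*\cG).
\]
On the support of the integrand the three matrices $Y$ coincide. So $\pi_{13}$ is proper there, and the pull-back $\MF_n\to\MF^{\st}$ is monoidal.

There are two exact sequences
\begin{gather*}
0\to\cO_{Z_i}\otimes\ell_i\to\cO_{\Delta\cup Z_i}\to\cO_\Delta\to0,\\
0\to\cO_\Delta(-D_i)\otimes\ell_i\to\cO_{\Delta\cup Z_i}\otimes\ell_i\to\cO_{Z_i}\otimes\ell_i\to0 .
\end{gather*}
The sheaf $\cO_\Delta(-D_i)\otimes\ell_i$ is freely generated by $y_i$, so it equals $q^{-2}\cC_1[-2]$. The connecting maps therefore present the crossings as cones,
\begin{equation}\label{eq:cones}
\cC_{\sigma_i}=[\,q^2\cC_1\to\cS_i\,],\qquad
\cC_{\sigma_i^{-1}}=q^{-2}[\,\cS_i\to\cC_1\,],
\end{equation}
with $\cS_i$ in position $0$.

\begin{remark}
These are the crossings of \cite{OR16}, written as sheaves in the manner of \cite{KT,Ri}. In \cite{OR16} the first flag is made standard, and Kn\"orrer periodicity removes $Y$ together with the strictly lower triangular part of $X$; see the summary in \cite{ORgl}. For $n=2$ and $Y'=\Ad_g(yE_{12})$ the remaining potential is, up to sign,
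\[
\frac{y\,g_{21}}{\det g}\cdot\bigl(g_{11}(x_{11}-x_{22})+g_{21}x_{12}\bigr).
\]
The positive crossing is the Koszul factorization of this product, and the negative crossing is its twist by the character of $g_{21}$. For general $n$ one uses the same formulas in the $i$-th block over $\Gamma_i$. Now $yg_{21}=0$ is the last equation in \eqref{eq:local}, and $g_{21}$ generates $\ell_i$, so the two definitions agree.

One may normalize a Koszul factorization at either of its two terms. Changing this choice shifts the gradings and tensors the crossings with $L_i^{-1}\otimes L_i'$. On $\Gamma_i$ this bundle is $\rho^{-1}\boxtimes\rho$, where $\rho=\bigotimes_j\det F_j$ does not depend on $i$. Conjugation by $\rho$ leaves $\Delta^*\cC_\beta$ unchanged, so by \eqref{eq:diag} below it does not affect the homology.
\end{remark}

\subsection{Agreement of the two cuts}

The symplectic volume form of $\tN$ is $G$-invariant and has weight $(q^{-2}t^2)^N$. Hence $\Delta^!=q^{2N}\Delta^*$, and by adjunction
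\begin{equation}\label{eq:diag}
\sfZ^k(\cF)=q^{2N}H^\bullet\bigl((\frg\times\tN\times V)^{\st},\Delta^*\cF\otimes\Lambda^kV^*\bigr)^G .
\end{equation}

The Chern functor of \cite{ORch} is defined by two maps on $(\frg\times\tN\times V)^{\st}\times G$. For $z=(F,Y)$ they are
\[
f(X,z,v,g)=(X,z,g^{-1}z),\qquad \pi(X,z,v,g)=(X,v,g,\phi=Y,\eta=0).
\]
The map $\pi$ is proper, and it pulls back the potential of the second circle to $f^*W$. One sets $\CH(\cF)=\kappa^{-1}\pi_*f^*\cF$, where $\kappa$ is the last equivalence in the proof of proposition~\ref{prop:circles}.

\begin{proposition}\label{prop:cuts}
For every $\cF\in\MF_n$ we have
\[
\sfZ^k(\cF)\cong q^{2N}H^\bullet\bigl(\Hilb_n(\CC^2),\CH(\cF)\otimes\Lambda^k\cB\bigr).
\]
\end{proposition}

\begin{proof}
Restrict $\pi_*f^*\cF$ to $g=1$. By base change the result is $\pi_*\Delta^*\cF$. By \eqref{eq:zero} it is also the push-forward of $\CH(\cF)$ from the zero fiber of the moment map. Tensor with $\Lambda^kV^*$, take invariant cohomology, and use \eqref{eq:diag}.
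\end{proof}

\section{Purity of braid graphs}\label{sec:purity}

Shifts of the $q$-grading play no role in this section and are omitted.

\subsection{Fibers at the fixed points}

Fix a cocharacter $\lambda\in\ZZ^n$ of $T$ with distinct entries. In this subsection \emph{weight} means $\lambda$-weight. For a complex $A$ of $T$-modules we write
\[
A\succeq(a,d)
\]
if all weights of its cohomology are at least $a$ and the part of weight $a$ lies in degree $d$. This property is preserved by extensions. It holds for every $d$ when all weights exceed $a$.

For a coordinate flag $u$, let $l(u)$ be the number of local coordinates $z_r$ at $u$ that have negative weight. Put $\gamma=\sum_{i<j}|\lambda_i-\lambda_j|$. For $\cF\in\MF_n$, let $\cF_{u,u'}$ be the derived fiber of $\cF$ at the point with flags $u,u'$ and with $X=Y=Y'=0$.

\begin{proposition}\label{prop:fiber}
For all $\bfi$, $u$ and $u'$ we have
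\[
(\cS_\bfi)_{u,u'}\succeq\bigl(-\gamma,\ N-l(u)-l(u')\bigr).
\]
\end{proposition}

\begin{proof}
The fiber of $\cC_1$ vanishes unless $u=u'$. In that case it is an exterior algebra with one generator of degree $-1$ for each $z_r$ and one generator of degree $1$ for each $\zeta_r$. The generators have weights $\pm(\lambda_i-\lambda_j)$, and the weights of $z_r$ and $\zeta_r$ are opposite. The lowest weight is attained only by the product of all negative generators. This product has weight $-\gamma$ and degree $-l(u)+(N-l(u))$, as required.

For the induction step we need a fact about $\PP^1$. Let $z$ be a coordinate of positive weight on $\PP^1$, and let $\cE$ be a bounded equivariant complex of coherent sheaves. Then
\begin{equation}\label{eq:line}
\cE_0\succeq(a,d)\ \text{ and }\ z\,\cE_\infty[-1]\succeq(a,d)
\quad\Longrightarrow\quad \RG(\PP^1,\cE)\succeq(a,d).
\end{equation}
Indeed, the ideal sheaf of $0$ has colength one both in $\cO$ and in $z\cO$. So $\RG(\cE)$ is an iterated extension of $\cE_0$, $z\cE_\infty[-1]$ and $z\RG(\cE)$. The last of these is acyclic in the lowest weight of $\RG(\cE)$, which proves \eqref{eq:line}.

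Now suppose that the proposition holds for $\cF$, and put $d=N-l(u)-l(u')$. Let $P\subset\tN$ be the line in the zero section consisting of the flags that differ from $u$ only in $F_i$. Let $\bar u$ be its second fixed point, and let $\alpha$ be the weight of the coordinate $z_1$ on $P$ at $u$.

The first projection of $Z_i$ is smooth onto the divisor $D_i=\{\zeta_1=0\}$, and its fiber over $u$ is $P$. Hence the derived restriction of $\cO_{Z_i}$ to $\{u\}\times\tN$ is an extension of $\cO_P$ and $\zeta_1\cO_P[1]$. Also $\ell_i$ restricts to the ideal sheaf $\cO_P(-u)$. By base change, $(\cS_i\star\cF)_{u,u'}$ is an extension of
\[
A[1]\quad\text{and}\quad\zeta_1A[2],\qquad\text{where}\quad
A=\RG(P,\cE),\quad\cE=\cF|_{P\times\{u'\}}\otimes\cO_P(-u).
\]
The factor $\zeta_1[2]$ has weight $-\alpha$ and degree $0$. The fibers of $\cE$ are $\cE_u=z_1\cF_{u,u'}$ and $\cE_{\bar u}=\cF_{\bar u,u'}$.

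If $\alpha>0$, then $l(\bar u)=l(u)+1$. Thus $\cE_u\succeq(\alpha-\gamma,d)$ and $\cE_{\bar u}\succeq(-\gamma,d-1)$. Applying \eqref{eq:line} with $z=z_1$ gives $A\succeq(\alpha-\gamma,d)$. So $\zeta_1A[2]\succeq(-\gamma,d)$, while all weights of $A[1]$ exceed $-\gamma$.

If $\alpha<0$, then $l(\bar u)=l(u)-1$. Thus $\cE_{\bar u}\succeq(-\gamma,d+1)$ and $\cE_u\succeq(\alpha-\gamma,d)$. Applying \eqref{eq:line} with $z=z_1^{-1}$ gives $A\succeq(-\gamma,d+1)$. So $A[1]\succeq(-\gamma,d)$, while all weights of $\zeta_1A[2]$ exceed $-\gamma$.
\end{proof}

\subsection{The free flag Hilbert scheme}\label{sec:tower}

Let $e$ be the standard flag and $B$ its stabilizer. Let $\frn\subset\frb$ be the strictly upper triangular and the upper triangular matrices. Setting both flags equal to $e$ turns $\cF\in\MF_n$ into a $B$-equivariant factorization on $\frg\times\frn\times\frn$. Its potential is the pairing of $\xi=Y-Y'\in\frn$ with $X\bmod\frb$. By theorem~\ref{thm:kn} this factorization is $\kappa(\bar\cF)$ for some $\bar\cF\in\MF_B(\frb\times\frn,0)$.

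By \eqref{eq:zero}, the restriction of $\Delta^*\cF$ to $\frg\times\frn$ is the push-forward of $\bar\cF$. Hence \eqref{eq:diag} becomes
\begin{equation}\label{eq:FH}
\sfZ^k(\cF)=H^\bullet(\FH_n,\bar\cF\otimes\Lambda^k\cB),\qquad
\FH_n=(\frb\times\frn\times V)^{\st}/B .
\end{equation}
Let $\bar\cF_0$ be the derived fiber of $\bar\cF$ at the origin. Since $\frb$ has a $T$-stable complement in $\frg$, we also obtain an isomorphism of complexes of $T$-modules
\begin{equation}\label{eq:split}
\cF_{e,e}\cong\bar\cF_0\otimes\Lambda\bigl((\frg/\frb)^*[1]\bigr).
\end{equation}

Let $\varepsilon_1,\dots,\varepsilon_n$ be the characters of $T$ on $V$. Define the polytope
\[
\Pi_n=\Bigl\{\sum_{i<j}c_{ij}(\varepsilon_j-\varepsilon_i)\ \Big|\ 0\le c_{ij}\le1\Bigr\}.
\]
For $K\subset\{1,\dots,n\}$ put
\[
\varepsilon_K=\sum_{i\in K}\varepsilon_i,\qquad
\nu_K=\sum_{i\in K}\sum_{j>i}(\varepsilon_j-\varepsilon_i),\qquad
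d_K=\sum_{i\in K}(n-i).
\]

\begin{proposition}\label{prop:weights}
Let $\cF=\cS_\bfi$. Every character of $T$ in the cohomology of $\bar\cF_0$ lies in $\Pi_n$, and $\nu_K$ can occur only in degree $d_K$.
\end{proposition}

\begin{proof}
The weights of $(\frg/\frb)^*=\mathrm T_e^*\Fl$ are $\lambda_i-\lambda_j$ for $i<j$. The product of the negative generators of the exterior algebra in \eqref{eq:split} has degree $-l(e)$. Its tensor product with $\bar\cF_0$ is a direct summand of $\cF_{e,e}$. So proposition~\ref{prop:fiber} gives
\[
\bar\cF_0\succeq\Bigl(-\sum_{i<j}\max(0,\lambda_i-\lambda_j),\ \ \#\{i<j\mid\lambda_i>\lambda_j\}\Bigr).
\]
The first entry is the minimum of $\lambda$ on $\Pi_n$. The directions of the admissible $\lambda$ are dense, so the first claim follows.

For the second claim take $\lambda_i=n+1-i$ for $i\in K$ and $\lambda_i=-(n+1-i)$ otherwise. For $i<j$ we then have $\lambda_i>\lambda_j$ exactly when $i\in K$. Thus $\nu_K$ attains the minimum, and the second entry equals $d_K$.
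\end{proof}

A character $\nu=\sum\nu_j\varepsilon_j$ defines the line bundle $L^\nu=\bigotimes L_j^{\nu_j}$ on $\FH_n$.

\begin{proposition}\label{prop:tower}
The diagonal entries of $X$ make $\FH_n$ a projective scheme over $\Spec R$. For $\nu\in\Pi_n\cap\ZZ^n$, the space $H^\bullet(\FH_n,L^{\nu-\varepsilon_K})$ vanishes unless $\nu=\nu_K$, and then it lies in degree $-d_K$.
\end{proposition}

\begin{proof}
Passing to $U=V/F_1$ and recording the eigenvalue $x_1$ of $X$ on $F_1$ gives a map $\pi\colon\FH_n\to\FH_{n-1}\times\CC$, where $\FH_0$ is a point. Choose a splitting $V=L_1\oplus U$. The remaining entries of $X$, $Y$ and $v$ form an element of $(U^*\oplus U^*\oplus\cO)\otimes L_1$. A change of splitting adds to it an element in the image of
\[
U^*\to U^*\oplus U^*\oplus\cO,\qquad h\mapsto\bigl(h(X-x_1),\,hY,\,hv\bigr),
\]
tensored with $L_1$. This map is injective on fibers because $U$ is stable. Its cokernel is therefore a vector bundle $\cE$ of rank $n$.

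The submodule generated by $v$ is either $V$ or a complement to $L_1$. The second case occurs exactly when our element vanishes in $\cE\otimes L_1$. Hence $\FH_n$ is the bundle of lines in $\cE$, and $L_1=\cO(1)$. This proves projectivity.

The coordinates on the middle copy of $U^*$ are entries of $Y$. So $\det\cE$ is $(L_2\cdots L_n)^{-1}$ placed in degree $-2(n-1)$. Since $\pi_*\cO(-n)=\det\cE\,[1-n]$, we get
\[
\pi_*L_1^m=\begin{cases}
\cO,& m=0,\\
0,& -n<m<0,\\
(L_2\cdots L_n)^{-1}[n-1],& m=-n.
\end{cases}
\]

Write $\nu=\sum c_{ij}(\varepsilon_j-\varepsilon_i)$ with $0\le c_{ij}\le1$, and let $\nu'$ be the part of this sum with $i\ge2$. The exponent $m$ of $L_1$ in $L^{\nu-\varepsilon_K}$ lies between $-n$ and $0$. If $m=0$, then $1\notin K$ and all $c_{1j}=0$. If $m=-n$, then $1\in K$ and all $c_{1j}=1$. In these two cases $\pi_*L^{\nu-\varepsilon_K}$ is respectively
\[
L^{\nu'-\varepsilon_{K\setminus\{1\}}}\qquad\text{and}\qquad
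L^{\nu'-\varepsilon_{K\setminus\{1\}}}[n-1],
\]
and in all other cases it is zero. The claim follows by induction on $n$.
\end{proof}

\subsection{Degeneration to the origin}

The degrees in the last two propositions cancel. It remains to pass from the fiber $\bar\cF_0$ to $\bar\cF$ itself.

\begin{proof}[Proof of theorem~\ref{thm:pure}]
Let $\cF=\cS_\bfi$. Pull $\bar\cF$ back along $(\tau,X,Y,v)\mapsto(\tau X,\tau Y)$ and tensor with $\Lambda^k\cB$. This gives a complex $\cG$ on $\CC_\tau\times\FH_n$, where all groups act trivially on $\tau$. For $\tau\neq0$ the scaling is an automorphism of $\FH_n$ that preserves $\cB$. So by \eqref{eq:FH} the cohomology of $\cG_\tau$ is $\sfZ^k(\cF)$.

The complex $\cG_0$ is associated with the complex of $B$-modules $\bar\cF_0\otimes\Lambda^kV^*$. It is therefore an iterated extension of objects $L^{\nu-\varepsilon_K}[-d]$, where $|K|=k$ and $\nu$ occurs in $H^d(\bar\cF_0)$. By propositions~\ref{prop:weights} and~\ref{prop:tower}, such an object has no cohomology unless $\nu=\nu_K$ and $d=d_K$, and then its cohomology lies in degree $0$. Hence $H^d(\cG_0)=0$ for $d\ne0$.

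Fix a $q$-degree, and let $H^d$ be that part of $H^d(\CC\times\FH_n,\cG)$. The cohomology sheaves of $\cG$ are coherent, $\FH_n$ is projective over $R$, and the graded pieces of $R$ are finite-dimensional. So each $H^d$ is a finitely generated $\CC[\tau]$-module.

Let $d\ne0$. Since $H^d/\tau H^d$ embeds in $H^d(\cG_0)=0$, the module $H^d$ is torsion. For general $\tau_0$, multiplication by $\tau-\tau_0$ is then surjective on $H^d$ and injective on $H^{d+1}$. The long exact sequence shows that $H^d(\cG_{\tau_0})$ vanishes in the chosen $q$-degree. The same is therefore true of the degree $d$ part of $\sfZ^k(\cF)$.
\end{proof}

\section{Soergel bimodules and traces}\label{sec:soergel}

\subsection{Companion matrices}

Let $e_1,\dots,e_n$ be the standard basis of $V$. Define $X_0$ by $X_0e_j=e_{j+1}$ for $j<n$ and $X_0e_n=0$, and put
\[
\frc=\{X_a=X_0+e_1\otimes a\mid a\in V^*\}.
\]
The pairs $(X,v)$ with $\CC[X]v=V$ form an open set, and $(g,a)\mapsto g\cdot(X_a,e_1)$ identifies it with $G\times\frc$. In particular $\frc$ inherits the action of $\mathbb T_{q,t}$. Put
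\[
M=\frc\times\tN,\qquad w=\Tr(X_aY)=\Tr(X_0Y)+a(Ye_1).
\]

The variety $M$ is a vector bundle over $\frc\times\Fl$, and $w$ is linear on its fibers. The zero scheme of the corresponding section parametrizes the flags preserved by $X_a$. Over any base ring, such a flag in a cyclic module is the same as an ordered factorization of the characteristic polynomial into monic linear factors. So the zero scheme is $\Spec R$. It is smooth of the expected dimension, so the section is transversal. Theorem~\ref{thm:kn} now identifies $\MF(M,w)$ with the bounded derived category of finitely generated graded $R$-modules. The module $R$ corresponds to
\[
\cK=\kappa(R)=\cO_{\Spec R\times_{\Fl}\tN}.
\]

An object $\cF\in\MF_n$, restricted to $\frc$, acts on $\MF(M,w)$ by convolution. The ring $R$ acts on the sheaf $\cK$, so we obtain a complex of bimodules
\[
\BB(\cF)=\RHom(\cK,\cF\star\cK).
\]
Since $\kappa$ is an equivalence, the evaluation map $\cK\otimes_R\BB(\cF')\to\cF'\star\cK$ is an isomorphism. Applying $\RHom(\cK,\cF\star-)$ gives a natural isomorphism $\BB(\cF)\otimes_R\BB(\cF')\cong\BB(\cF\star\cF')$. Also $\BB(\cC_1)=R$, so $\BB$ is monoidal.

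There is a second description of $\BB$. Let $\delta\colon\frc\times\tN\times\tN\to M\times M$ be the embedding of the locus $a=a'$. By the projection formula,
\[
\BB(\cF)=\RHom(\cK\boxtimes\cK^\vee,\delta_*\cF).
\]
Graded line bundles on $\Spec R$ are trivial up to shift. So the dual $\cK^\vee$ is, up to shift, the same sheaf as $\cK$ regarded as a factorization of $-w$. Thus $\RHom(\cK\boxtimes\cK^\vee,-)$ is a shift of the inverse Kn\"orrer equivalence for $(M\times M,w-w')$. In particular, the support of $\BB(\cF)$ corresponds to that of $\delta_*\cF$, and
\begin{equation}\label{eq:ext}
\RHom(\delta_*\cC_1,\delta_*\cF)=\RHom_{R\otimes R}(R,\BB(\cF)).
\end{equation}

\begin{proposition}\label{prop:rouquier}
We have $\BB(\cS_i)\cong\sfS_i$, and $\BB$ takes the two maps in \eqref{eq:cones} to nonzero multiples of the two maps in \eqref{eq:rouquier}.
\end{proposition}

\begin{proof}
Consider the maps $\iota\colon\frc\times D_i\to M$ and $p\colon\frc\times D_i\to\frc\times\mathrm T^*\Fl_i$, and the functor
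\[
\Psi=p_*(L_{i+1}^{-1}\otimes\iota^*-).
\]
Since $\omega_p=L_i\otimes L_{i+1}^{-1}$, its right adjoint is $\Psi^R=\iota_*(L_i\otimes p^*-)[1]$. By base change, $\Psi^R\Psi$ is convolution with $q^{-2}\cS_i$.

As above, theorem~\ref{thm:kn} identifies factorizations on $\frc\times\mathrm T^*\Fl_i$ with complexes of $R^{s_i}$-modules. The divisor $D_i$ meets the support of $\cK$ transversally, in $\Spec R\times_{\Fl_i}\mathrm T^*\Fl_i$. Hence $\Psi\cK$ corresponds to a $q$-shift of the free $R^{s_i}$-module $R$. Therefore
\[
q^{-2}\BB(\cS_i)=\RHom(\Psi\cK,\Psi\cK)=\End_{R^{s_i}}(R)=q^{-2}\sfS_i .
\]
The last equality holds because $\Hom_{R^{s_i}}(R,R^{s_i})$ is freely generated over $R$ by the divided difference operator.

Homogeneous bimodule maps $q^2R\to\sfS_i$ and $\sfS_i\to R$ of degree zero are unique up to scalars. If $\BB$ killed one of the maps in \eqref{eq:cones}, then the image of the corresponding crossing would contain a shift of $R$ as a summand. Its support would then contain the whole diagonal of $\Spec R\times\Spec R$.

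So it suffices to show that the crossings vanish at a point where $X$ has distinct eigenvalues, $F=F'$ is preserved by $X$, and $Y=Y'=0$. After conjugation, $X$ is diagonal and $F$ is a coordinate flag. For this fixed $X$ we have $\Tr XY=\sum c_rz_r\zeta_r$, where each $c_r$ is a difference of two eigenvalues. Thus $W$ is congruent to $c_1\zeta_1(z_1-z_1')$ modulo the other equations in \eqref{eq:local}. Since $c_1\ne0$, the Koszul factorization of $\cO_{\Delta\cup Z_i}$ has an invertible entry and is contractible.
\end{proof}

\subsection{Hochschild cohomology}

On $(\frg\times\tN\times V)^{\st}$ consider the Koszul complex
\[
\Kos=\bigoplus_k q^{-2k}\Lambda^kV^*[-k],
\]
whose differential is contraction with $Yv$.

\begin{proposition}\label{prop:hochschild}
There is an isomorphism, natural in $\cF\in\MF_n$,
\[
\RG\bigl((\frg\times\tN\times V)^{\st},\Delta^!\cF\otimes\Kos\bigr)^G\cong\RHom_{R\otimes R}(R,\BB(\cF)).
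\]
\end{proposition}

\begin{proof}
The function $\Tr XY$ is the Hamiltonian of the action of $X$ on $\tN$. So at a critical point of $W$ the vector field of $X$ vanishes at $(F,Y)$, and hence $[X,Y]=0$. The complex $\Kos$ is locally contractible where $Yv\ne0$. Thus $\Delta^!\cF\otimes\Kos$ is supported on the closed set where $[X,Y]=0$ and $Yv=0$. On this set
\[
V=\CC\langle X,Y\rangle v=\CC[X]v .
\]
We may therefore compute the cohomology on the open set where $v$ is cyclic for $X$, whose quotient by $G$ is $M$. The left side of the proposition becomes $\RG(M,\Delta^!\cF\otimes\Kos)$, with $v=e_1$.

On $M\times M$ we have
\[
w-w'=\Tr X_a(Y-Y')+(a-a')(Y'v).
\]
By the projection formula, $\delta_*\cF=\cF\otimes[a-a',Y'v]$, where $\cF$ is pulled back along the map that forgets $a'$. On the diagonal $\Delta_M$ of $M\times M$, the Koszul factor becomes $\Lambda(\theta_1,\dots,\theta_n)$ with differential $\sum(Yv)_j\theta_j$. The directions normal to $a=a'$ contribute the factor $(\theta_1\cdots\theta_n)^{-1}$ to $\Delta_M^!$. This factor turns exterior multiplication by $Yv$ into contraction on the dual exterior algebra. Hence
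\[
\Delta_M^!\delta_*\cF=\Delta^!\cF\otimes\Kos .
\]
Since $\delta_*\cC_1=\cO_{\Delta_M}$, the cohomology of this complex on $M$ is $\RHom(\delta_*\cC_1,\delta_*\cF)$. Now apply \eqref{eq:ext}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:koszul}]
Filter $\Kos$ by the subcomplexes $\Lambda^{\le k}V^*$. By proposition~\ref{prop:hochschild} we obtain a spectral sequence, natural in $\cF$,
\[
\bigoplus_kq^{-2k}\sfZ^k(\cF)[-k]\ \Longrightarrow\ \Ext^\bullet_{R\otimes R}(R,\BB(\cF)).
\]
By assumption the $k$-th summand lies in degree $k$. Every differential lowers $k$ and raises the degree, so every differential is zero. Exactly one summand contributes to each degree, which gives the natural isomorphism.
\end{proof}

\subsection{Value on the sphere}

\begin{proof}[Proof of theorem~\ref{thm:main}]
In view of propositions~\ref{prop:circles} and~\ref{prop:cuts}, it remains to show that $\sfZ^k(\cC_\beta)\cong q^{2k}\HHH^k(\beta)$.

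Convolving the cones \eqref{eq:cones} gives a finite filtration of $\cC_\beta$ with quotients $\cC^r[-r]$. Each $\cC^r$ is a sum of $q$-shifts of objects $\cS_\bfi$, and the connecting maps make $\cC^\bullet$ the product of the two-term complexes \eqref{eq:cones}. By theorem~\ref{thm:pure}, the first page of the spectral sequence for $\sfZ^k$ has a single row. Hence the degree $r$ part of $\sfZ^k(\cC_\beta)$ is the $r$-th cohomology of the complex $\sfZ^k(\cC^\bullet)$.

By theorems~\ref{thm:pure} and~\ref{thm:koszul}, this complex is isomorphic to $q^{2k}\HH^k(\BB(\cC^\bullet))$. The functor $\BB$ is monoidal, and $\sfS_i$ is free over $R$ on each side. So proposition~\ref{prop:rouquier} identifies $\BB(\cC^\bullet)$ with the Rouquier complex of $\beta$, after rescaling one term in each factor. The cohomology is therefore $q^{2k}\HHH^k(\beta)$.
\end{proof}

\begin{thebibliography}{OR18b}

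\bibitem[BFK14]{BFK} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{A category of kernels for equivariant factorizations and its implications for Hodge theory}, Publ. Math. IH\'ES \textbf{120} (2014).

\bibitem[BT22]{BT} R.~Bezrukavnikov and K.~Tolmachov, \emph{Monodromic model for Khovanov--Rozansky homology}, J. Reine Angew. Math. \textbf{787} (2022), arXiv:2008.11379.

\bibitem[Dod11]{Do} C.~Dodd, \emph{Equivariant coherent sheaves, Soergel bimodules, and categorification of affine Hecke algebras}, arXiv:1108.4028.

\bibitem[EP15]{EP} A.~Efimov and L.~Positselski, \emph{Coherent analogues of matrix factorizations and relative singularity categories}, Algebra Number Theory \textbf{9} (2015).

\bibitem[GNR21]{GNR} E.~Gorsky, A.~Negu\c{t} and J.~Rasmussen, \emph{Flag Hilbert schemes, colored projectors and Khovanov--Rozansky homology}, Adv. Math. \textbf{378} (2021), arXiv:1608.07308.

\bibitem[Hal15]{HLe} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015).

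\bibitem[Hir17]{Hi} Y.~Hirano, \emph{Derived Kn\"orrer periodicity and Orlov's theorem for gauged Landau--Ginzburg models}, Compos. Math. \textbf{153} (2017), arXiv:1602.04769.

\bibitem[HL23]{HL} Q.~P.~Ho and P.~Li, \emph{Graded character sheaves, HOMFLY-PT homology, and Hilbert schemes of points on $\CC^2$}, arXiv:2305.01306.

\bibitem[Isi13]{Is} M.~U.~Isik, \emph{Equivalence of the derived category of a variety with a singularity category}, Int. Math. Res. Not. (2013).

\bibitem[Kho07]{Kh} M.~Khovanov, \emph{Triply-graded link homology and Hochschild homology of Soergel bimodules}, Internat. J. Math. \textbf{18} (2007).

\bibitem[KR08]{KR} M.~Khovanov and L.~Rozansky, \emph{Matrix factorizations and link homology II}, Geom. Topol. \textbf{12} (2008).

\bibitem[KT07]{KT} M.~Khovanov and R.~Thomas, \emph{Braid cobordisms, triangulated categories, and flag varieties}, Homology Homotopy Appl. \textbf{9} (2007).

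\bibitem[Kn\"o87]{Kn} H.~Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. \textbf{88} (1987).

\bibitem[Ma24]{Ma} X.~Ma, \emph{From Cherednik algebras to knot homology via cuspidal D-modules}, arXiv:2407.00971.

\bibitem[MO19]{MO} D.~Maulik and A.~Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque \textbf{408} (2019).

\bibitem[Nak99]{Na} H.~Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, University Lecture Series 18, Amer. Math. Soc., 1999.

\bibitem[OR16]{OR16} A.~Oblomkov and L.~Rozansky, \emph{Knot homology and sheaves on the Hilbert scheme of points on the plane}, Selecta Math. \textbf{24} (2018).

\bibitem[OR18a]{ORch} A.~Oblomkov and L.~Rozansky, \emph{Categorical Chern character and braid groups}, arXiv:1811.03257.

\bibitem[OR18b]{OR3d} A.~Oblomkov and L.~Rozansky, \emph{3D TQFT and HOMFLYPT homology}, arXiv:1812.06340.

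\bibitem[OR20]{ORsb} A.~Oblomkov and L.~Rozansky, \emph{Soergel bimodules and matrix factorizations}, arXiv:2010.14546.

\bibitem[OR22]{ORgl} A.~Oblomkov and L.~Rozansky, \emph{Matrix factorizations and $\gl(m|k)$-quantum invariants}, arXiv:2212.02665.

\bibitem[Ric08]{Ri} S.~Riche, \emph{Geometric braid group action on derived categories of coherent sheaves}, Represent. Theory \textbf{12} (2008).

\bibitem[Shi12]{Sh} I.~Shipman, \emph{A geometric approach to Orlov's theorem}, Compos. Math. \textbf{148} (2012).

\bibitem[Wu08]{Wu} H.~Wu, \emph{Braids, transversal links and the Khovanov--Rozansky theory}, Trans. Amer. Math. Soc. \textbf{360} (2008).

\end{thebibliography}

\end{document}
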